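\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{\mathrm{Sph}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sphericity, Spherical Codes and the Second Eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bilu and Linial proved that a $d$-regular graph with $d\le n/2$, diameter $D$ and second eigenvalue at most $\lambda$, where $1\le\lambda\le d/2$, has sphericity $\Omega(d/(D^2\lambda))$. They asked whether there is a better spectral bound. We give one (Theorem~\ref{main}). It does not involve the diameter, and it grows from $n/\lambda$ for dense graphs to more than $(d/\lambda)^2$ for sparse ones. For Ramanujan graphs with $d\le\sqrt n$ it gives $\Omega(d\log n/\log d)$ in place of $\Omega(\sqrt d/D^2)$. We also find the right bound for $d\ge n/2$ (Theorem~\ref{dense}).

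The new bound has four ranges, and we give constructions for each (Theorem~\ref{tight}). When $\lambda\ge\sqrt{d\log n}$, they match it up to a constant factor if $n/d$ is polynomial in $d/\lambda$, and up to a factor $O(\log(d/\lambda))$ in general. Finally, we exhibit graphs of sphericity $\Theta(\sqrt n)$ that are cospectral with Paley graphs (Theorem~\ref{paley}).
\end{abstract}

\noindent{\em Keywords:} Embedding, Sphericity, Second Eigenvalue, Spherical Codes, Ramanujan Graphs, Sign Rank.

\section{Introduction}

The {\em sphericity} $\Sph(G)$ of a graph, introduced by Maehara \cite{Ma}, is the least dimension of a Euclidean space in which the vertices can be placed so that the edges are exactly the pairs at distance less than $1$. Almost all graphs have linear sphericity, but few methods give a lower bound for a given graph. Bilu and Linial \cite{BL}, who came to the problem from monotone embeddings of metric spaces, found a spectral method. Let $G$ be $d$-regular on $n$ vertices, with $d\le n/2$ and diameter $D$, and let $\lambda\ge1$ be an upper bound on its second largest eigenvalue. Their theorem gives $\Sph(G)=\Omega((d-\lambda)/(D^2\lambda))$, which says something only when $\lambda\le d/2$. They asked whether it can be improved using the spectrum alone. They also conjectured that the Paley graph, for which it gives $\Omega(\sqrt n)$, has linear sphericity.

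Their other theorem, on the structure of dense graphs with small second eigenvalue, has since been extended to the sharp threshold $n^{1/4}$ \cite{JMTZ,XZ,Yip}. For sphericity we know of no spectral bound that goes polynomially beyond $d/\lambda$. The closest result is that of Alon, Moran and Yehudayoff \cite{AMY}. It bounds the sign rank from below by $d/\lambda$, and so removes the diameter, provided that $\lambda$ bounds all nontrivial eigenvalues in absolute value.

We show that for $\lambda\le d/2$, and with no further hypothesis, $\Sph(G)$ is at least a constant times
\[
\begin{array}{ll}
n/\lambda & \mbox{if } \lambda\le d^3/n^2,\\[2pt]
(d/\lambda)^{3/2} & \mbox{if } d^3/n^2\le\lambda\le d^2/n,\\[2pt]
\sqrt{nd}/\lambda & \mbox{if } d^2/n\le\lambda\le\sqrt{d^3/n},\\[2pt]
(d/\lambda)^2\,\log(n/d)/\log(d/\lambda)\quad & \mbox{if } \lambda\ge\sqrt{d^3/n}.
\end{array}
\]
This exceeds $d/\lambda$ by a factor of at least $\min\{n/d,\sqrt{d/\lambda}\}$. The reason is that every embedding of $G$ contains about $n/\lambda$ points that nearly form a spherical code with inner products $O(\lambda/d)$. In section~\ref{codes} we bound the dimension of such configurations. In section~\ref{lower} we find one inside the embedding, and we also treat degrees above $n/2$.

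In section~\ref{upper} we go the other way, from codes to graphs, and show that all four expressions are the correct ones. The main tool says that a graph made of $K$ cliques, any two of which are joined in a pattern of bounded sign rank, has sphericity $O(K)$. This tool also yields a graph of sphericity $O(\sqrt n)$ with the spectrum of a Paley graph. So the conjecture of Bilu and Linial, which we leave open, cannot be proved from the eigenvalues. Section~\ref{open} lists the parameters for which our bounds do not meet.

\section{Spherical Codes}\label{codes}

\subsection{Definitions}

Logarithms are to base $2$. We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$, and $J$ is the all ones matrix. Implied constants are absolute unless we say otherwise.

\begin{definition}
Unit vectors $x_1,\dots,x_m$ form an {\em $s$-code} if $\ip{x_i}{x_j}\le s$ for all $i\ne j$. They form a {\em weak $s$-code} if, for every $i$,
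\[
\sum_{j\ne i}\left(\ip{x_i}{x_j}-s\right)^+\le\frac14 .
\]
\end{definition}

Put
\[
\Psi(m,s)=\min\left\{m,\ \max\left\{s^{-3/2},\ \min\{\sqrt{m/s},\,s^{-2}\}\right\}\right\}.
\]
This function changes by at most a constant factor when $m$ or $s$ does.

\subsection{Lower Bounds on Dimension}

For $s$-codes the estimates in this subsection are not new. The term $\sqrt{m/s}$ is the order of Levenshtein's bound of degree three \cite{Le}, and the term $s^{-3/2}$ goes back to Balla's work on extending Rankin's bound. The two cubic inequalities in the proof also underlie the Alon--Boppana bounds for dense graphs \cite{Ba,BRST}. What we need is that these estimates survive for weak codes.

\begin{lemma}\label{weak}
Let $0<s\le\frac14$. If $\R^k$ contains a weak $s$-code of size $m$, then $k=\Omega(\Psi(m,s))$.
\end{lemma}

\begin{proof}
We may assume $k\le m/2$. Let $X$ be the Gram matrix of the code. For $i\neq j$ put $P_{ij}=(X_{ij}-s)^+$ and $B_{ij}=(X_{ij}-s)^-$, and let $P$ and $B$ have zero diagonal. Then
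\[
B=(1-s)I+sJ+P-X,
\]
and $\|P\|\le\frac14$, because the row sums of $P$ are at most $\frac14$. Hence $B\preceq\frac54I+sJ$. So the largest eigenvalue of $B$ is at most $\frac54+sm$, and the others are at most $\frac54$.

For $y\in\ker X$ we have $y^tBy\ge\frac12\|y\|^2$. Thus at least $m-k\ge m/2$ eigenvalues of $B$ are at least $\frac12$, and at most $k$ are negative. Since $\tr B=0$, the absolute values of the negative eigenvalues $\beta$ add up to at least $m/4$. By convexity,
\begin{equation}\label{neg}
\sum_{\beta<0}\beta^2\ge\frac{m^2}{16k},\qquad \sum_{\beta<0}|\beta|^3\ge\frac{m^3}{64k^2}.
\end{equation}

The entries of $B$ are nonnegative, so $\tr B^3\ge0$. Therefore
\[
\frac{m^3}{64k^2}\le\left(\frac54+sm\right)^3+2m\le4s^3m^3+10m,
\]
which gives $k=\Omega(\min\{m,s^{-3/2}\})$.

Next, $\sum X_{ij}\ge0$ implies $\sum B_{ij}\le sm^2+2m$. Also $\sum X_{ij}^3=\|\sum x_i^{\otimes3}\|^2\ge0$. Using $(a+b)^3\le4a^3+4b^3$ for $a,b\geq 0$, we get
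\[
\sum(X_{ij}^-)^3\le\sum(X_{ij}^+)^3\le m+4s^3m^2+4\sum P_{ij}^3\le2m+4s^3m^2 .
\]
As $B_{ij}\le s+X_{ij}^-$, it follows that $\sum B_{ij}^3\le8m+20s^3m^2$. By (\ref{neg}) and Cauchy--Schwarz,
\[
\frac{m^4}{256k^2}\le\Big(\sum B_{ij}^2\Big)^2\le\sum B_{ij}\sum B_{ij}^3\le(sm^2+2m)(8m+20s^3m^2).
\]
So $k^{-2}=O(s^4+s/m+m^{-2})$, that is, $k=\Omega(\min\{m,\sqrt{m/s},s^{-2}\})$. The larger of our two bounds is $\Psi(m,s)$.
\end{proof}

The next lemma also follows from the bound of Kabatiansky and Levenshtein \cite{KL}. We derive it from Lemma~\ref{weak} by Alon's tensor power trick \cite{Al}.

\begin{lemma}\label{power}
There is an $s_0\in(0,\frac14]$ with the following property. If $0<s\le s_0$, $\ell$ is an odd positive integer, and $\R^k$ contains an $s$-code of size $m\ge s^{-3\ell}$, then $k=\Omega(\ell s^{-2})$.
\end{lemma}

\begin{proof}
Since $\ell$ is odd, the vectors $x_i^{\otimes\ell}$ form an $s^\ell$-code. They lie in a space of dimension $\binom{k+\ell-1}{\ell}\le(e(k+\ell)/\ell)^\ell$, and $\Psi(m,s^\ell)=s^{-2\ell}$. By Lemma~\ref{weak}, $(e(k+\ell)/\ell)^\ell\ge cs^{-2\ell}$ for an absolute constant $0<c\le1$. Hence $k/\ell+1\ge cs^{-2}/e$, and the claim follows if $s_0$ is small enough.
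\end{proof}

\section{Sphericity}\label{lower}

A {\em spherical embedding} of $G$ consists of points $v_1,\dots,v_n\in\R^k$, $k\geq1$, such that for $i\ne j$ we have $\|v_i-v_j\|<1$ exactly when $i\sim j$. We allow points to coincide, since a small dilation and perturbation separates them. The eigenvalues of the adjacency matrix are denoted $\lambda_1\ge\dots\ge\lambda_n$. We collect some earlier results for comparison. Only the last one is used in our proofs.

\begin{theorem}\label{known}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item $\Sph(K_{m,m})\ge m$ \cite{RRS}.
\item If $G$ is $d$-regular, has diameter $D$, and $\lambda_2\ge d-n/2$, then $\Sph(G)=\Omega\big(\frac{d-\lambda_2}{D^2(\lambda_2+O(1))}\big)$ \cite{BL}.
\item Regular expanders of fixed degree have sphericity $\Omega(\log n)$ (see \cite{AT}).
\item\label{fm} If $G$ has an edge, then $\Sph(G)=O(\lambda_n^2\log n)$ \cite{FM}.
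\end{enumerate}
\end{theorem}

\subsection{Lower Bound on Sphericity}

It is convenient to work with the density $p=d/n$ and the ratio $\eps=\lambda/d$. For $0<p,\eps\le\frac12$ define
\[
\Phi(p,\eps)=\begin{cases}
1/(p\eps) & \mbox{if } p\ge\eps^{1/2},\\
\eps^{-3/2} & \mbox{if } \eps\le p\le\eps^{1/2},\\
1/(\eps\sqrt p) & \mbox{if } \eps^2\le p\le\eps,\\
\eps^{-2}\cdot\dfrac{\log(1/p)}{2\log(1/\eps)} & \mbox{if } p\le\eps^2.
\end{cases}
\]
In the first three ranges $\Phi(p,\eps)=\Psi(1/(p\eps),\eps)$. In the fourth, $\Psi(1/(p\eps),\eps)=\eps^{-2}$.

\begin{theorem}\label{main}
Let $G$ be a $d$-regular graph on $n$ vertices with $d\le n/2$, and suppose that $\max\{\lambda_2,1\}\le\lambda\le d/2$. Then
\[
\Sph(G)=\Omega\big(\Phi(d/n,\lambda/d)\big).
\]
\end{theorem}

As in \cite{BL}, we study the matrix $S_{ij}=1-\|v_i-v_j\|^2$ of a spherical embedding. It has unit diagonal, it is positive on edges, and it is nonpositive on non-edges. Bilu and Linial bound the sum of the $|S_{ij}|$. We bound the positive and negative parts separately, because in a sparse graph the positive part is much smaller. All sums are over ordered pairs.

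\begin{lemma}\label{mass}
Let $G$ be $d$-regular with $\max\{\lambda_2,1\}\le\lambda\le d/2$. In every spherical embedding of $G$,
\[
\sum_{i\ne j}S_{ij}^+\le\frac{2\lambda n^2}{n-d},\qquad\sum_{i,j}S_{ij}^-\le\frac{4\lambda n^2}{d}.
\]
\end{lemma}

\begin{proof}
Call the two sums $a$ and $b$. The variational characterization of $\lambda_2$, applied to each coordinate, gives
\begin{equation}\label{poincare}
\sum_{i\sim j}\|v_i-v_j\|^2\ge\frac{d-\lambda}{n}\sum_{i,j}\|v_i-v_j\|^2 .
\end{equation}
The sum on the left is $nd-a$, and the sum on the right is $n^2-n-a+b$. Rearranging,
\[
(n-d+\lambda)a+(d-\lambda)b\le\lambda n^2+(d-\lambda)n\le2\lambda n^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a spherical embedding in $\R^k$ with $\sum v_i=0$. The two sums in Lemma~\ref{mass} are at most $4\lambda n$ and $4\eps n^2$. By Markov's inequality there is a set $U$ of at least $n/2$ vertices such that
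\begin{equation}\label{rows}
\sum_{j\ne i}S_{ij}^+\le16\lambda,\qquad\sum_jS_{ij}^-\le16\eps n\qquad(i\in U).
\end{equation}
The graph induced on $U$ has average degree at most $2d$. By Tur\'an's theorem, it has an independent set $U_0$ of size at least $|U|/(2d+1)\ge1/(6p)$.

We first show that the points of $U$ lie close to a sphere. Let $\sigma=\frac1n\sum\|v_j\|^2$, and note that $1/n\le\lambda/n\le\eps/2$. Since the points are centered, for $i\in U$ we have
\[
\big|1-\sigma-\|v_i\|^2\big|=\Big|\frac1n\sum_jS_{ij}\Big|\le25\eps,\qquad
|1-2\sigma|=\Big|\frac1{n^2}\sum_{j,l}S_{jl}\Big|\le7\eps .
\]
Therefore
\begin{equation}\label{sphere}
\big|2\|v_i\|^2-1\big|\le57\eps\qquad(i\in U).
\end{equation}

Let $\eps_0=s_0/114$, and suppose first that $\eps>\eps_0$. Then $\Phi=O(\log(1/p))$. By (\ref{sphere}), the points of $U_0$ lie in a ball of radius $4$, and their mutual distances are at least $1$. Comparing volumes gives $9^k\ge1/(6p)$. So $54^k\ge1/p$, as required.

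From now on let $\eps\le\eps_0$, and put $s=114\eps$ and $x_i=v_i/\|v_i\|$ for $i\in U$. By (\ref{sphere}), for $i,j\in U$ we have $2\|v_i\|\|v_j\|\ge\frac12$ and
\[
2\ip{v_i}{v_j}=S_{ij}+\|v_i\|^2+\|v_j\|^2-1\le S_{ij}^++57\eps .
\]
Hence
\begin{equation}\label{almost}
\ip{x_i}{x_j}\le s+2S_{ij}^+ .
\end{equation}

Choose each vertex of $U$ independently with probability $1/(256\lambda)$. Keep a chosen vertex $i$ if the sum of $2S_{ij}^+$ over the other chosen vertices $j$ is at most $\frac14$. By (\ref{rows}) this sum has expectation at most $\frac18$, so a chosen vertex is kept with probability at least $\frac12$. Thus some outcome keeps at least $n/(1024\lambda)=1/(1024p\eps)$ vertices. By (\ref{almost}) their vectors form a weak $s$-code, and Lemma~\ref{weak} gives
\[
k=\Omega\big(\Psi(1/(p\eps),\eps)\big).
\]

This proves the theorem if $r=\log(1/p)/\log(1/\eps)$ is at most $16$. If $r>16$, choose an odd $\ell$ with $r/8\le\ell\le r/4$. By (\ref{almost}), the vectors $x_i$ with $i\in U_0$ form an $s$-code. Its size is at least $1/(6p)\ge p^{-3/4}=\eps^{-3r/4}\ge s^{-3\ell}$. Lemma~\ref{power} now gives $k=\Omega(r\eps^{-2})$.
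\end{proof}

\begin{corollary}
Fix $C$, and let $G$ be $d$-regular with $\lambda_2\le C\sqrt d$, where $d\le n/2$ and $d$ is large enough in terms of $C$. Up to a factor depending on $C$, the sphericity of $G$ is at least
\[
\begin{array}{llll}
d\log n/\log d & \mbox{if } d\le n^{1/2},\qquad\quad & \sqrt n & \mbox{if } n^{1/2}\le d\le n^{2/3},\\[2pt]
d^{3/4} & \mbox{if } n^{2/3}\le d\le n^{4/5},\qquad & n/\sqrt d & \mbox{if } d\ge n^{4/5}.
\end{array}
\]
\end{corollary}

Together with Theorem~\ref{known}(\ref{fm}), this determines the sphericity of every non-bipartite Ramanujan graph of large degree $d\le\sqrt n$ up to a factor $O(\log d)$.

\subsection{Graphs of Degree above $n/2$}

For $d>n/2$ the bound of \cite{BL} requires $\lambda_2\ge d-n/2$. The following bound has no such restriction.

\begin{theorem}\label{dense}
If $G$ is $d$-regular with $d\ge n/2$, and $\lambda\ge\max\{\lambda_2,1\}$, then $\Sph(G)=\Omega((n-d)/\lambda)$.
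\end{theorem}

\begin{proof}
Let $\eta=\lambda/(n-d)$. We may assume $\eta\le1/28$, so Lemma~\ref{mass} applies. As $\eta\ge1/n$, it gives $\sum|S_{ij}|\le7\eta n^2$ for any spherical embedding in $\R^k$. The set $U$ of those $i$ with $\sum_j|S_{ij}|\le14\eta n$ has size at least $n/2$.

For $i,j\in U$ there is an $l$ with $|S_{il}|+|S_{jl}|\le28\eta\le1$. Both $v_i$ and $v_j$ are then within $\sqrt2$ of $v_l$, so $|S_{ij}|\le7$. Let $S'$ be the principal submatrix of $S$ on $U$. Its rank is at most $k+2$. Applying Cauchy--Schwarz to its nonzero eigenvalues, as in \cite{BL}, we obtain
\[
k+2\ge\frac{(\tr S')^2}{\sum_{i,j\in U}S_{ij}^2}\ge\frac{n^2/4}{49\eta n^2}=\frac1{196\eta}.\qedhere
\]
\end{proof}

\begin{note}
Regularity is not needed in Theorems \ref{main} and \ref{dense}. The proofs use only the number of edges and (\ref{poincare}). So both theorems hold for every graph of average degree $d$, with $\lambda_2$ replaced by $d-\mu$, where $\mu$ is the second smallest eigenvalue of the Laplacian.
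\end{note}

\section{Graphs with Small Sphericity}\label{upper}

The purpose of this section is to prove that $\Phi$ is the right function.

\begin{theorem}\label{tight}
Let $d\le n/2$ and $1\le\lambda\le d/2$, and put $p=d/n$, $\eps=\lambda/d$ and $\Phi=\Phi(p,\eps)$. There is a regular graph with $\Theta(n)$ vertices, degree $\Theta(d)$ and second eigenvalue $O(\lambda)$, whose sphericity is
\begin{enumerate}
\item[(a)] $O(\Phi)$, if $p\ge\eps^{1/2}$ and $\lambda\ge d^{1/3}$;
\item[(b)] $O(\Phi)$, if $\eps^R\le p\le\eps^{1/2}$ and $\lambda\ge\sqrt{d\log n}$;
\item[(c)] $O(\Phi\log(1/\eps))$, if $p\le\eps^2$ and $\lambda\ge\sqrt d$.
\end{enumerate}
In (b), $R\ge2$ is any fixed number, and the implied constants depend on it.
\end{theorem}

Some lower bound on $\lambda$ is unavoidable. For $d\le(\frac12-\delta)n$ one always has $\lambda_2=\Omega_\delta(d^{1/3})$, and for $d\le\min\{n^{2/3},(\frac12-\delta)n\}$ one has $\lambda_2=\Omega_\delta(\sqrt d)$ \cite{Ba,BRST}. So for these degrees the conditions on $\lambda$ in (a) and (c) are, up to constant factors, automatic.

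We use two simple facts throughout. First, suppose that vectors of equal length are assigned to the vertices, and that two vertices are adjacent exactly when their inner product exceeds some number $t$ smaller than the squared length. Then a rescaling gives a spherical embedding. Second, let the {\em $t$-fold blow-up} of a graph be obtained by replacing each vertex with a clique of size $t$, and each edge with a $K_{t,t}$. This multiplies $n$, $d+1$ and $\lambda_2+1$ by $t$, and does not increase the sphericity.

\begin{note}
These facts already show that Theorem~\ref{dense} is tight. A complete multipartite graph with parts of size $m\geq 2$ has $\lambda_2=0$ and sphericity at most $2(m-1)$ (cf.\ \cite{Ma2}). Indeed, map the $i$th vertex of part $a$ to $(e_i\cos\theta_a,\,e_i\sin\theta_a)$. Here the unit vectors $e_i$ form a regular simplex in $\R^{m-1}$, the angles $\theta_a\in(0,\pi/2)$ are distinct, and the threshold is $-1/(m-1)$. The $t$-fold blow-up has $n-d=(m-1)t+1$ and $\lambda_2=t-1$.
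\end{note}

\subsection{Joining Cliques}

Two disjoint vertex sets $V,V'$ of a graph have {\em sign rank} at most $r$ if there are maps $f:V\to\R^r$ and $f':V'\to\R^r$ such that $\ip{f(x)}{f'(y)}$ is positive for $x\sim y$ and negative otherwise. A {\em sign representation} of a graph assigns unit vectors to its vertices, so that distinct vertices have positive inner product if they are adjacent, and negative inner product if they are not. Its dimension is an upper bound on the sphericity.

Given $K$ cliques, one could spend separate coordinates on each of the $\binom K2$ pairs. The point of the next lemma is that all pairs $\{a,b\}$ with the same sum $a+b$ can share their coordinates.

\begin{lemma}\label{block}
Suppose that the vertices of $G$ are partitioned into cliques $V_1,\dots,V_K$, any two of which have sign rank at most $r$. Then $G$ has a sign representation in dimension $r(2K-1)$.
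\end{lemma}

\begin{proof}
For $a\ne b$, let $f_{a,b}:V_a\to\R^r$ and $f_{b,a}:V_b\to\R^r$ be the maps for the pair $V_a,V_b$. Let $f_{a,a}$ be a constant unit vector, and let $f_{a,b}=0$ for $b\notin\{1,\dots,K\}$. For a small $\delta>0$ and $x\in V_a$, put
\[
Y(x)=\Big(\delta^{(j-2a)^2}f_{a,j-a}(x)\Big)_{j=2,\dots,2K}.
\]
Since $(j-2a)^2+(j-2b)^2=2(a-b)^2+2(j-a-b)^2$, for $x\in V_a$ and $y\in V_b$ we get
\[
\ip{Y(x)}{Y(y)}=\delta^{2(a-b)^2}\Big(\ip{f_{a,b}(x)}{f_{b,a}(y)}+O(\delta^2)\Big)\qquad\mbox{as }\delta\to0 .
\]
For small enough $\delta$ all these numbers have the required signs. It remains to normalize the vectors.
\end{proof}

\begin{theorem}\label{paley}
For every odd prime $Q$ there is a graph on $n=Q^2$ vertices that is cospectral with the Paley graph of order $n$ and has sphericity $\Theta(\sqrt n)$. The upper bound is $4\sqrt n-2$.
\end{theorem}

\begin{proof}
On $\F_Q^2$, join distinct points $(a,x)$ and $(b,y)$ if $a=b$, or if $(x-y)/(a-b)\in\{1,\dots,\frac{Q-1}2\}$. This is a Cayley graph, generated by the nonzero points of $\frac{Q+1}2$ lines through the origin. The Paley graph has the same description, because the elements of $\F_Q^*$ are squares in $\F_{Q^2}$. Every nontrivial character of $\F_Q^2$ is trivial on exactly one line through the origin. So in both graphs the nontrivial eigenvalues are $\frac{Q-1}2$ and $-\frac{Q+1}2$, each with multiplicity $\frac{Q^2-1}2$. Theorem~\ref{main} gives the lower bound.

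The $Q$ sets with fixed first coordinate are cliques. For $a\ne b$, let $x'$ and $y'$ be integers representing $x/(a-b)$ and $y/(a-b)$. The number $\sin(2\pi(x'-y'-\frac14)/Q)$ is positive if $(a,x)\sim(b,y)$, and negative otherwise. By the addition formula for the sine, the two cliques have sign rank at most $2$. Now apply Lemma~\ref{block}.
\end{proof}

\begin{note}
The proof of Lemma~\ref{block} applies equally to the rows and columns of a matrix. The Sylvester--Hadamard matrix $(-1)^{\ip{x_1}{y_1}+\ip{x_2}{y_2}}$ of order $n=4^m$, where $x_i,y_i\in\F_2^m$, splits into blocks of rank one when we fix $x_1$ and $y_2$. So its sign rank is at most $2\sqrt n-1$, within a factor $2$ of Forster's lower bound \cite{Fo}.
\end{note}

In what follows $\Gamma$ is a finite vector space over $\F_2$. For $A\subseteq\Gamma$ and a character $\chi$, write $\widehat A(\chi)=\sum_{g\in A}\chi(g)$. If $0\notin A$, these numbers are the eigenvalues of the Cayley graph $\Cay(\Gamma,A)$.

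\begin{corollary}\label{cayley}
Let $\Lambda$ be a subgroup of index $K$ in $\Gamma$. Suppose that $A\cap\Lambda=\Lambda\setminus\{0\}$, and that $A$ meets every other coset of $\Lambda$ in an affine subspace or not at all. Then $\Cay(\Gamma,A)$ has a sign representation in dimension at most $6K$.
\end{corollary}

\begin{proof}
The cosets of $\Lambda$ are cliques. Let $V,V'$ be two of them with an edge between them, and write $A\cap(V+V')=w+W$, where $W$ is a subspace. Number the cosets of $W$ by distinct integers. For $x\in V$ and $y\in V'$, let $i(x)$ and $j(y)$ be the numbers of $x+w+W$ and $y+W$. Then $x\sim y$ exactly when $i(x)=j(y)$. The expression $\frac12-(i(x)-j(y))^2$ shows that $V,V'$ have sign rank at most $3$. A pair with no edges has sign rank $1$.
\end{proof}

\subsection{Graphs from an Elliptic Quadric}\label{quadric}

Let $2\le u\le Q$ be powers of $2$, let $F=\F_Q$, and let $\psi(x)=(-1)^{\mathrm{Tr}\,x}$ be its canonical additive character. Let $q(v)=v_1^2+v_1v_2+\nu v_2^2$ be an anisotropic quadratic form on $F^2$, with polar form $[\alpha,v]=q(\alpha+v)+q(\alpha)+q(v)$. The form $q$ takes every nonzero value $Q+1$ times, so $\sum_v\psi(cq(v))=-Q$ for $c\ne0$. Completing the square gives
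\begin{equation}\label{gauss}
\sum_{v\in F^2}\psi\big(cq(v)+[\alpha,v]\big)=-Q\,\psi(q(\alpha)/c)\qquad(c\ne0).
\end{equation}

Let $H$ be an additive subgroup of $F$ of order $u$, and let $H^\perp=\{w:\psi(\theta w)=1\mbox{ for all }\theta\in H\}$. Put
\[
\Gamma=F^2\times F\times(F/H^\perp),\qquad C=\{(v,\,z,\,q(v)/z+H^\perp):v\in F^2,\ z\ne0\}.
\]
For $u=Q$ this is the main part of the classical elliptic quadric $q(v)=zw$, and in general it is a projection of that set. We have $|\Gamma|=Q^3u$ and $|C|=Q^2(Q-1)$. The characters of $\Gamma$ are
\[
\chi_{\alpha,\gamma,\theta}(v,z,w)=\psi([\alpha,v]+\gamma z+\theta w),\qquad\alpha\in F^2,\ \gamma\in F,\ \theta\in H .
\]
Finally, let $\Lambda=\{((v_1,0),0,0):v_1\in F\}$. This subgroup has order $Q$ and index $Q^2u$.

\begin{lemma}\label{spectrum}
For every nontrivial character $\chi$ we have $-Q^2\le\widehat C(\chi)\le Q$.
\end{lemma}

\begin{proof}
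If $\theta\ne0$, then by (\ref{gauss}),
\[
\widehat C(\chi_{\alpha,\gamma,\theta})=-Q\sum_{z\ne0}\psi\big(z(\gamma+q(\alpha)/\theta)\big)\in\{Q,\,-Q(Q-1)\}.
\]
If $\theta=0$, the sum is $0$ when $\alpha\ne0$, and $-Q^2$ when $\alpha=0$ and $\gamma\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}(a)]
Let $Q$ and $u$ be the largest powers of $2$ with $Q\le\eps^{-1/2}$ and $u\le1/p$. Then $2\le u\le Q$. Let $G=\Cay(\Gamma,C\cup\Lambda\setminus\{0\})$. Its degree is $(Q^2+1)(Q-1)$, and $\lambda_2\le2Q-1$ by Lemma~\ref{spectrum}.

On a coset of $\Lambda$ only $v_1$ varies, and the map $v_1\mapsto v_1^2+v_1v_2$ is additive. So $C$ meets each coset in an affine subspace or not at all, and it misses $\Lambda$. By Corollary~\ref{cayley}, $\Sph(G)\le6Q^2u\le6/(p\eps)=6\Phi$.

The assumption $\lambda\ge d^{1/3}$ says that $d\ge\eps^{-3/2}$, so $d\ge Q^3$. The $\lfloor d/Q^3\rfloor$-fold blow-up of $G$ has degree $\Theta(d)$, has $\Theta(du)=\Theta(n)$ vertices, and has second eigenvalue at most $2d/Q^2=O(\lambda)$.
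\end{proof}

\subsection{Graphs from Spherical Codes}

In a sparse graph we cannot afford a coordinate for every clique. Instead we place the cliques at the points of a good code, and use Corollary~\ref{cayley} only to decide between pairs that lie exactly at the minimal distance.

\begin{definition}
A {\em group code} is a family of distinct vectors $(x_g)_{g\in\Gamma}$ in $\R^k$ such that $\ip{x_g}{x_h}=\varphi(g+h)$ for some function $\varphi$. Its {\em contact set} $T$ consists of the elements at which $\varphi$ attains its maximum on $\Gamma\setminus\{0\}$.
\end{definition}

\begin{lemma}\label{thin}
Consider a group code in $\R^k$ whose contact set satisfies $\widehat T(\chi)\le\eps|\Gamma|$ for all nontrivial $\chi$. Let $\Lambda$ be a subgroup of index $K$ that is disjoint from $T$. Let $n$ and $d$ be powers of $2$ with $n\ge|\Gamma|$ and $K\le d\le n$, and put
\[
\Delta=\frac n{|\Gamma|}+\sqrt{d\log n}+\frac dK\log n .
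\]
Then there is a regular graph on $n$ vertices with degree $d|T|/|\Gamma|\pm O(\Delta)$, second eigenvalue at most $\eps d+O(\Delta)$, and sphericity at most $k+6K$.
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma\times Z$, where $Z$ is an $\F_2$-space of order $n/|\Gamma|$, which we regard as a subgroup of $\Gamma'$. Put $\Lambda'=\Lambda\times Z$ and $T'=T\times Z$. In each coset $V\ne\Lambda'$ of $\Lambda'$, choose independently a uniformly random affine subspace $W_V$ of size $d/K$. Let $W$ be the union of these subspaces. Our graph is $G=\Cay(\Gamma',A)$, where
\[
A=(W\cap T')\cup(Z\setminus\{0\}).
\]

We first bound the eigenvalues. A point of $V$ lies in $W_V$ with probability $\rho=d/n$. Two distinct points both lie in it with a probability $\rho_2\le\rho^2$ that does not depend on the points. Fix a character $\chi$, and let $c_g=\chi(g)$ for $g\in T'$ and $c_g=0$ otherwise. The variable $\xi_V=\sum_{g\in W_V}c_g$ satisfies $|\xi_V|\le d/K$ and
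\[
\mathrm{Var}\,\xi_V=(\rho-\rho_2)\sum_{g\in V}c_g^2-(\rho^2-\rho_2)\Big(\sum_{g\in V}c_g\Big)^2\le\rho|V|=\frac dK .
\]
The $\xi_V$ are independent. Their sum is $\widehat{W\cap T'}(\chi)$, and its mean is $\rho\widehat{T'}(\chi)$, because $T'$ misses $\Lambda'$. By Bernstein's inequality and a union bound over the $n$ characters, we can fix $W$ so that all these sums are within $O(\sqrt{d\log n}+\frac dK\log n)$ of their means. Then
\[
\widehat A(\chi)=\rho\widehat{T'}(\chi)\pm O(\Delta)\qquad\mbox{for all }\chi .
\]
For the trivial character, $\rho\widehat{T'}(\chi)=d|T|/|\Gamma|$. If $\chi$ is nontrivial on $Z$, then $\widehat{T'}(\chi)=0$. For every other character, $\rho\widehat{T'}(\chi)=\rho|Z|\widehat T(\chi)\le\eps d$. This proves the claims about the degree and $\lambda_2$.

We now embed $G$. By Corollary~\ref{cayley}, the graph $\Cay(\Gamma',W\cup\Lambda'\setminus\{0\})$ has a sign representation $(y_g)$ in $\R^{6K}$. Let $\bar g$ be the projection of $g\in\Gamma'$ to $\Gamma$, and map $g$ to $(x_{\bar g},\eta y_g)$ for a small $\eta>0$. These vectors have equal lengths, and their inner products are
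\[
\varphi(\bar g+\bar h)+\eta^2\ip{y_g}{y_h}.
\]
Let $t$ be the value of $\varphi$ on $T$. We have $t<\varphi(0)$, since the $x_g$ are distinct. For small $\eta$ and $g\ne h$, the inner product exceeds $t$ if $g+h\in Z$, and is below $t$ if $g+h\notin Z\cup T'$. If $g+h\in T'$, then $g+h\notin\Lambda'$, and the inner product exceeds $t$ exactly when $g+h\in W$. So the pairs with inner product above $t$ are precisely the edges of $G$.
\end{proof}

It remains to supply codes that meet the bound of Lemma~\ref{weak} and have large, well distributed contact sets.

\begin{lemma}\label{supply}
For every $R\ge2$ there is a $\tau>0$ such that the following holds for all small enough $\eps$ and all $\eps^R\le p\le\eps^{1/2}$. There are a group code in $\R^k$ with contact set $T$, and a subgroup $\Lambda$ of index $K$ disjoint from $T$, such that
\[
k\le K\le8\Phi(p,\eps),\qquad\eps^{-3/2}\le K\le8\eps^{-2},\qquad\frac1{p\eps}\le|\Gamma|\le\frac{16}{p\eps^2},
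\]
and such that $|T|\ge\tau|\Gamma|$ and $\widehat T(\chi)\le\eps|\Gamma|$ for all nontrivial $\chi$.
\end{lemma}

\begin{proof}
{\em Case 1: $p\ge\eps^2$.} Let $M=\max\{p^{-1/2},\eps^{-1/2}\}$, so that $M\le1/\eps$ and $\Phi=M/\eps$. Let $Q$ be the least power of $2$ with $Q\ge M$, and let $u$ be the least power of $2$ with $u\ge\max\{2,1/(Q\eps)\}$. Then $2\le u\le Q$ and $1/\eps\le Qu\le4/\eps$. Take $\Gamma$, $C$ and $\Lambda$ from section~\ref{quadric}. We have $M/\eps\le K=Q^2u\le8M/\eps$ and $M^2/\eps\le|\Gamma|\le16M^2/\eps$, which gives the bounds on $K$ and $|\Gamma|$.

Let the coordinates of $x_g$ be the numbers $\chi_{\alpha,q(\alpha)/\theta,\theta}(g)$, for $\alpha\in F^2$ and $\theta\in H\setminus\{0\}$. Thus $k=Q^2(u-1)$, and $\varphi$ is the sum of these characters. For $g=(v,z,w)$ with $z\ne0$, summing over $\alpha$ by (\ref{gauss}) gives
\[
\varphi(g)=-Q\sum_{\theta\in H\setminus\{0\}}\psi\big(\theta(w+q(v)/z)\big)=
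\begin{cases}-Q(u-1)&\mbox{if }g\in C,\\ Q&\mbox{if }g\notin C.\end{cases}
\]
If $z=0$ and $g\ne0$, then $\varphi(g)$ is $0$ or $-Q^2$. Also $\varphi(0)=k>Q$. So we have a group code, with contact set $T=\{z\ne0\}\setminus C$. This set misses $\Lambda$, and $|T|=Q^2(Q-1)(u-1)\ge|\Gamma|/4$. The sum of a nontrivial character over $\{z\ne0\}$ is at most $0$, since this set is the complement of a subgroup. Hence, by Lemma~\ref{spectrum},
\[
\widehat T(\chi)\le Q^2=\frac{|\Gamma|}{Qu}\le\eps|\Gamma| .
\]

{\em Case 2: $p<\eps^2$.} Here we use a Reed--Solomon code. Let $Q$ be the least power of $2$ with $Q\ge1/\eps$, and let $r$ be the least integer with $Q^r\ge1/p$. Then $2\le r<R+1$, and we may assume $Q\ge2r$. Let $\Gamma$ be the space of polynomials of degree at most $r$ over $F=\F_Q$, and let $\Lambda$ be the subspace of those of degree at most $r-2$. Then $K=Q^2$ and $|\Gamma|=Q^{r+1}$ satisfy the stated bounds.

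Let $x_f\in\R^{Q^2}$ be the indicator vector of $\{(a,f(a)):a\in F\}$, so that $\varphi(f)$ is the number of zeros of $f$ in $F$. The contact set consists of the polynomials $cf_E$, where $c\ne0$, the set $E\subseteq F$ has size $r$, and $f_E=\prod_{a\in E}(X-a)$. It misses $\Lambda$, and $|T|=(Q-1)\binom Qr\ge|\Gamma|/(2^{r+1}r!)$.

A nontrivial character has the form $\psi\circ L$, where $L$ is a nonzero $F$-linear functional. The expression $L(\prod_{i=1}^r(X-a_i))$ is a nontrivial linear combination of the elementary symmetric polynomials in $a_1,\dots,a_r$. So it is a nonzero polynomial of degree at most $r$, and by the Schwartz--Zippel lemma it has at most $rQ^{r-1}$ zeros in $F^r$. Therefore
\[
\widehat T(\psi\circ L)=\sum_E\sum_{c\ne0}\psi(cL(f_E))\le Q\cdot|\{E:L(f_E)=0\}|\le Q\cdot\frac{rQ^{r-1}}{r!}\le Q^r\le\eps|\Gamma| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}(b) and (c)]
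We may assume that $\eps$ is smaller than any given constant, which in (b) may depend on $R$. Otherwise $d=O(\lambda)$, and a disjoint union of cliques will do.

(b) Let $d_0$ and $n_0$ be the largest powers of $2$ with $d_0\le\eps^{-2}\log(1/\eps)$ and $n_0\le d_0/p$. Take the code from Lemma~\ref{supply}. Since $\eps$ is small, $K\le d_0\le n_0$ and $|\Gamma|\le n_0$. So Lemma~\ref{thin} applies with $n_0$ and $d_0$. As $\log n_0=O(\log(1/\eps))$, the three terms of $\Delta$ satisfy
\[
\frac{n_0}{|\Gamma|}\le\eps d_0,\qquad\sqrt{d_0\log n_0}=O(\eps d_0),\qquad\frac{d_0}K\log n_0\le\eps^{3/2}d_0\log n_0=O(\eps d_0).
\]
We obtain a regular graph on $n_0$ vertices with degree $\Theta(d_0)$, second eigenvalue $O(\eps d_0)$ and sphericity $O(\Phi)$. The assumption on $\lambda$ gives $d\ge\eps^{-2}\log n\ge d_0$. The $\lfloor d/d_0\rfloor$-fold blow-up is the required graph.

(c) Let $d_0$ be an even integer between $\eps^{-2}/2$ and $\eps^{-2}$, and let $n_0=\lceil d_0/p\rceil\ge d_0^2$. By a theorem of Cook, Goldstein and Johnson \cite{CGJ}, for $d_0\le n_0^{2/3}$ all nontrivial eigenvalues of a random $d_0$-regular graph on $n_0$ vertices are $O(\sqrt{d_0})$ in absolute value, with high probability. Such a graph has $\lambda_2=O(\eps d_0)$. By Theorem~\ref{known}(\ref{fm}), its sphericity is
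\[
O(d_0\log n_0)=O(\eps^{-2}\log(1/p))=O(\Phi\log(1/\eps)).
\]
Since $\lambda\ge\sqrt d$, we have $d\ge d_0$. Again take the $\lfloor d/d_0\rfloor$-fold blow-up.
\end{proof}

\section{Conclusion and Open Problems}\label{open}

Theorems \ref{main} and \ref{tight} identify the best lower bound on sphericity in terms of $n$, $d$ and $\lambda_2$, with the following exceptions.

When $n/d$ is superpolynomial in $d/\lambda$, our two bounds differ by a factor $O(\log(d/\lambda))$. The same factor separates the classical upper and lower bounds on the dimension of large $s$-codes as $s\to0$. The proof of Theorem~\ref{main} extracts such a code from any embedding, so an asymptotically better construction in Theorem~\ref{tight}(c) would also be a better construction of codes.

The graphs in Theorem~\ref{tight}(b) are partly random, and need $\lambda\ge\sqrt{d\log n}$. Can this be relaxed? The interesting degrees are $n^{2/3}\ll d\ll n^{4/5}$, where $\lambda_2$ may be far smaller than $\sqrt d$ without bringing us into the first range. We do not know whether $(d/\lambda)^{3/2}$ is still the truth there. We also have no matching construction when $d$ is just below $n/2$ and $\lambda<d^{1/3}$.

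Finally, is the sphericity of the Paley graph linear? By Theorem~\ref{paley}, any bound beyond $\sqrt n$, at least for $n$ the square of a prime, has to use more than the parameters of a strongly regular graph. Our example is built from cliques of size $\sqrt n$. It would be interesting to know whether a dense regular graph with $\lambda_2=O(\sqrt n)$ and only small cliques must have much larger sphericity.

\end{document}
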